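\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathfrak T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
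\newcommand{\BL}{\mathbb L}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathrm H}
\newcommand{\HBM}{\mathrm H^{\mathrm{BM}}}
\newcommand{\sH}{\mathsf H}
\newcommand{\Hss}{\mathsf H_{\mathrm{ss}}}
\newcommand{\Hun}{\mathsf H_{\mathrm{un}}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{Weights and semistable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

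\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of genus at least $2$ and let $\M_n$ be the stack of semistable Higgs bundles of rank $n$ and degree $0$ on $C$. We prove that the mixed Hodge structure on the singular cohomology of $\M_n$ is \emph{pure if and only if $n\leq 5$}. By contrast, its Borel--Moore homology is known to be pure in every rank. We also determine, for all $n$, the class of this cohomology in the Grothendieck ring of Hodge structures, through an identity shaped like Hua's formula for quivers. As a consequence we obtain the Betti and Hodge numbers of $\M_3$, $\M_4$ and $\M_5$, extending the rank $2$ computation of Daskalopoulos--Weitsman--Wentworth--Wilkin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higgs bundles in coprime and non-coprime degree}
Let $C$ be a smooth connected projective curve over $\BC$, of genus $g\geq 2$, with canonical bundle $K$. A \emph{Higgs bundle} is a vector bundle $E$ on $C$ with a map $\varphi\colon E\to E\otimes K$. We write $\M_{n,d}$ for the stack of semistable Higgs bundles of rank $n$ and degree $d$, and we set $\M_n=\M_{n,0}$. This article studies the singular cohomology $\HH^*(\M_n)$. In the language of gauge theory, this is the cohomology of the space of semistable Higgs bundles, equivariant for the gauge group.

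When $n$ and $d$ are coprime, $\M_{n,d}$ is smooth and its cohomology is pure. Its Betti numbers were computed in ranks $2$, $3$ and $4$ in \cite{Hit,Got,GHS}, and in all ranks by Schiffmann and Mellit \cite{Sch,Mel}. Markman \cite{Mar} proved that its cohomology is generated by tautological classes.

For $n\geq 2$ the stack $\M_n$ is singular, and cohomology and Borel--Moore homology part ways. The latter is well understood: it is pure \cite{DavPurity}, it is determined by the coprime case \cite{KK}, and its BPS part is tautologically generated \cite{DHKSV}. Much less is known about cohomology. Daskalopoulos--Weitsman--Wentworth--Wilkin \cite{DWWW} carried the programme of Atiyah--Bott \cite{AB} over to the singular space of Higgs bundles of rank $2$. They computed the Betti numbers of $\M_2$ and proved that its cohomology is tautological, hence pure. Their method was extended to the group $\mathrm U(2,1)$ in \cite{WW}; for groups with disconnected centre see \cite{CNS}. To our knowledge, both parts of the following question were open for every $n\geq 3$.

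\begin{question}\label{q}
Is $\HH^*(\M_n)$ pure? What are its Betti numbers?
\end{question}

\subsection{The weights of $\M_n$}
We answer the first part in all ranks.

\begin{thm}[Theorems \ref{thm:pure} and \ref{thm:impure}]\label{A}
Let $C$ be a curve of genus $g\geq 2$. If $n\leq 5$, then $\HH^i(\M_n)$ is pure of weight $i$ for all $i$. If $n\geq 6$, then $W_{i-1}\HH^i(\M_n)\neq 0$ for some $i$.
\end{thm}

Thus, from rank $6$ on, $\M_n$ carries nonzero cohomology classes whose pullback to every smooth variety or stack vanishes. The threshold does not depend on the genus.

\subsection{Betti numbers}
For a partition $\lambda$, let $m_j(\lambda)$ be the number of parts equal to $j$, and put $\langle\lambda,\lambda\rangle=\sum_j(\lambda_j')^2$, where $\lambda'$ is the conjugate partition. Let $\BL=\HH^*_c(\BA^1)$. Square brackets denote Euler characteristics in the Grothendieck ring of mixed Hodge structures, completed in the direction of large weights, and $\Exp$ is the plethystic exponential.

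\begin{thm}[Section \ref{sec:hua}]\label{B}
There is an identity
\begin{equation}\label{eq:hua}
\sum_{\lambda}\BL^{(1-g)\langle\lambda,\lambda\rangle}\prod_{j\geq1}\bigl[\HH^*(\M_{m_j(\lambda)})\bigr]\,T^{|\lambda|}
=\Exp\Biggl(\sum_{n\geq1}\BL^{(1-g)n^2}\bigl[\HH^*(\M_{n,1})\bigr]\,T^n\Biggr).
\end{equation}
\end{thm}

The right-hand side is known \cite{Sch,Mel}, so \eqref{eq:hua} determines every $[\HH^*(\M_n)]$ by recursion on $n$. If $\M_m$ is replaced by $\mathrm B\!\GL_m$, the left-hand side becomes Hua's series for the quiver with $g$ loops \cite{Hua}.

Let $P_n$ and $Q_n$ be the Poincar\'e series of $\M_n$ and $\M_{n,1}$, so that $P_1=(1+t)^{2g}/(1-t^2)$. Let $P_1^{(k)}$ be the Poincar\'e series of the graded symmetric power $\Sym^k\HH^*(\M_1)$.

\begin{cor}[Section \ref{sec:betti}]\label{C}
The identity \eqref{eq:hua} determines the Betti and Hodge numbers of $\M_n$ for $n\leq5$. In particular,
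\begin{align*}
P_2&=Q_2+t^{4g-4}\bigl(P_1^{(2)}-P_1\bigr),\\
P_3&=Q_3+t^{8g-8}P_1(Q_2-P_1)+t^{12g-12}\bigl(P_1^{(3)}-P_1\bigr).
\end{align*}
\end{cor}

For $n\geq6$ we obtain the virtual Hodge numbers, but not the individual Betti numbers.

\subsection{Strategy of the proof of Theorem \ref{A}}
We work with a complex of vanishing cycles on the stack of triples $(E,\varphi,\omega)$, where $\omega$ is an endomorphism of the Higgs bundle $(E,\varphi)$. Its cohomology is the Borel--Moore homology of the stack of Higgs bundles. Its cohomology with support in $\{\omega=0\}$ is the singular cohomology of that stack. We compare the two by stratifying according to the Jordan type of $\omega$. Hyperbolic localization shows that each stratum contributes the cohomology of a product of stacks $\M_m$ of smaller rank (Proposition \ref{prop:stratum}). Purity follows once the classes on these strata extend to their closures. Tautological classes always extend, and this is enough up to rank $5$.

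In rank $6$ we pass to a component of a torus fixed locus. One of its strata carries a class whose Hodge type prevents it from extending. The boundary of this class has weight one less than its degree.

Several ingredients come from earlier work. Applying dimensional reduction in two directions is Davison's method for preprojective stacks \cite{DavInt}. The Jordan stratification of bundles with an endomorphism is used in \cite{Sch}, and vanishing cycles on spaces of Higgs fields with poles appear in \cite{MS,KK}. We relate purity to Kirwan surjectivity through the weights of the unstable locus, as is done for Quot schemes in \cite[Sec.~6.2]{JKMRS}.

\subsection*{Conventions}
We put $N=g-1$. Cohomology has rational coefficients and all functors are derived. We write $\BD_X$ for the dualizing complex and grade $\HBM(X)=\HH^*(X,\BD_X)$ cohomologically. Mixed Hodge modules \cite{Sai} are used only on quotient stacks of finite type, through the usual approximations by schemes. The stack $\M_0$ is a point, and $\Conf_k$ is the space of $k$ distinct ordered points of $\BA^1$.

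\section{Weights and vanishing cycles}

\subsection{Weights}
For a graded mixed Hodge structure $H$, put $H^\low=\bigoplus_iW_iH^i$. We say that $H$ has \emph{weights $\geq0$} if $W_{i-1}H^i=0$ for all $i$. Borel--Moore homology always has weights $\geq0$. Open restriction and proper surjective pushforward are surjective on $\HBM(-)^\low$. The functors $W_i$ are exact, and so is passing to the part of a given Hodge type. This gives the following.

\begin{lemma}\label{lem:ext}
Let $H'\to H\to H''\to H'[1]$ be a long exact sequence of mixed Hodge structures. If $H^\low\to (H'')^\low$ is surjective, then $W_{i-1}(H')^i\to H^i$ is injective for all $i$. The same holds one Hodge type at a time.
\end{lemma}

\subsection{Tautological classes}
A \emph{tautological class} of some families of sheaves on $C$ is a polynomial in the K\"unneth components of their Chern characters. The stacks $\Bun_{n,d}$ and $\Coh_{n,d}$ of bundles and of coherent sheaves, the stack $\Bun^{\mathrm{ss}}_{n,d}$ of semistable bundles, and the varieties $\Sym^dC$ all have tautological cohomology \cite{AB,Hei,Mac}.

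\begin{lemma}\label{lem:type}
If the Hodge type $(p,q)$ occurs in the cohomology of a product of $s$ stacks $\Bun_{n,d}$, then $p-q\leq sg+q$.
\end{lemma}

\begin{proof}
The generators have types $(k,k)$, $(k,k-1)$ and $(k-1,k)$. Exactly $sg$ of them have type $(1,0)$, and these square to zero. Every other generator with $p>q$ has $p-q=1\leq q$.
\end{proof}

\subsection{Vanishing cycles}
Let $W$ be a function on a smooth stack $Y$. We denote by $\Phi_W$ the unipotent vanishing cycles of $\BD_Y$. This complex is supported on the critical locus $\Crit$ of $W$. It sits in a triangle
\begin{equation}\label{eq:triangle}
\BD_{W^{-1}(0)}\longrightarrow\Phi_W\longrightarrow\Psi_W\longrightarrow\BD_{W^{-1}(0)}[1],
\end{equation}
where $\Psi_W$ is, up to shift and twist, the complex of unipotent nearby cycles.

For a representable map $f\colon X\to Y$, put $\HH_W(X)=\HH^*(X,f^!\Phi_W)$. This group depends only on $f^{-1}(\Crit)$, and it is a module over $\HH^*(f^{-1}(\Crit))$. It has proper pushforwards, open restrictions and localization sequences. If $W\circ f=0$, then \eqref{eq:triangle} gives a map $\HBM(X)\to\HH_W(X)$. For equidimensional $X$ we thus get a class $[X]\in\HH_W(X)$.

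Now let $\pi\colon V\to U$ be a vector bundle on a smooth stack. Let $s$ be a section of $V^\vee$ with zero locus $Z$, and let $W$ be the corresponding fibrewise linear function on $V$.

\begin{theorem}[Dimensional reduction {\cite[Thm.~A.1]{DavCrit}}]\label{thm:dimred}
The map $\pi_*\BD_{V|_Z}\to\pi_*\Phi_W$ induced by \eqref{eq:triangle} is an isomorphism. Dually, the $!$-restriction of $\Phi_W$ to the zero section is $\pi_!\Phi_W\cong\BD_U|_Z$, a shifted and twisted constant sheaf on $Z$.
\end{theorem}

\begin{lemma}\label{lem:classes}
Let $f\colon U'\to U$ be a representable map from a smooth stack, and let $V'\subset f^*V$ be a subbundle on which $W$ vanishes. Suppose that the induced section of $(f^*V/V')^\vee$ is transverse to the zero section, with connected zero locus $S'$. Then $[V']$ is a nonzero multiple of $[V|_{S'}]$ in $\HH_W(f^*V)$.
\end{lemma}

\begin{proof}
Let $W'$ be the pullback of $W$ to $f^*V$. Both classes come from classes in the cohomology of $\Phi_{W'}$, through the base change map from $\Phi_{W'}$ to the $!$-pullback of $\Phi_W$. In local coordinates $W'=\sum x_iy_i$, with $V'=\{y=0\}$ and $V|_{S'}=\{x=0\}$. So $\Phi_{W'}$ is a shifted local system of rank one on the connected stack $V'|_{S'}$. By Theorem \ref{thm:dimred}, applied to $x$ or to $y$, each class is a nowhere vanishing section of it.
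\end{proof}

\subsection{Hyperbolic localization}
We use the \emph{contraction lemma} in the following form (cf.~\cite[Prop.~3.7.5]{KS}). Suppose that a $\Gm$-action contracts a quasiprojective scheme onto its fixed locus. If the cohomology sheaves of a complex are locally constant along the orbits, then its cohomology is that of its restriction to the fixed locus. The same holds equivariantly for any group commuting with $\Gm$.

\begin{lemma}\label{lem:hyp}
Let $\Gm$ act on a smooth quasiprojective variety $Y$, and suppose that $W(t\cdot y)=tW(y)$. Let $Y^0$ be an open subset of the fixed locus. Let $a\colon Y^-\to Y$ be the repelling set of $Y^0$, formed by the points whose limit for $t\to\infty$ lies in $Y^0$. Then $a^!\Phi_W$ restricts to a shifted local system of rank one on $Y^0\cap\Crit$.
\end{lemma}

\begin{proof}
The variety $Y^-$ is smooth and $W$ vanishes on it. By \eqref{eq:triangle} it is enough to show that the stalk of $a^!\Psi_W$ vanishes at each $y\in Y^0\cap\Crit$. Let $j$ be the inclusion of $\{W\neq0\}$. The logarithm of the monodromy acts nilpotently on $a^!\Psi_W$, and its cone is a shift of $a^!j_!\BQ$. So it is enough to show that $(a^!j_!\BQ)_y=0$.

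By Braden's theorem \cite{Bra}, this stalk is $\HH^*_c(Y^+_y\cap\{W\neq0\})$, where $Y_y^+$ is the set of points tending to $y$ for $t\to0$. Now $Y_y^+$ is equivariantly isomorphic to a vector space with positive weights. A function of weight one on such a space is linear. Since $y$ is critical, $W$ vanishes identically on $Y_y^+$.
\end{proof}

\section{Higgs bundles with an endomorphism}

\subsection{A critical locus}
We treat two situations at once. In the \emph{ordinary case}, $\M=\M_n$. In the \emph{graded case}, $\M$ is the stack $\T_r$ of semistable Higgs bundles of the form
\[
E=E^0\oplus E^1,\qquad \varphi\colon E^0\to E^1\otimes K,\qquad \rk E^0=\rk E^1=r,\qquad \deg E^0=-\deg E^1=N.
\]
In the graded case all bundles and subsheaves are graded, Higgs fields have degree $1$, and the endomorphisms $\omega$ below have degree $-1$. In particular $\omega^2=0$. Note that $\T_1\cong\Bun_{1,N}$.

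Choose an open substack $\cB$ of finite type of $\Bun_{n,0}$, respectively of $\Bun_{r,N}\times\Bun_{r,-N}$, which contains the image of $\M$. The \emph{degree} of a flag of subsheaves $0=E_0\subset E_1\subset\dots\subset E_m=E$, of strictly increasing ranks, is $\sum_j\deg E_j$. Flags of nonnegative degree in bundles $E\in\cB$ form a bounded family. In particular, each of them is saturated away from at most $\kappa$ points of $C$, for some fixed $\kappa$. We choose a reduced divisor $D$ so large that
\begin{equation}\label{eq:D}
\Hom(F,F'(-D'))=0
\end{equation}
whenever $F$ and $F'$ are subquotients $E_j/E_i$ of a saturated flag in this family, and $D'\subset D$ omits at most $\kappa$ points.

Write $\fg$ for the sheaf of endomorphisms of $E$. Let $\cV$ and $\cU$ be the vector bundles on $\cB$ with fibres $\HH^0(\fg\otimes K(D))$ and $\fg|_D$. In the graded case we take their parts of degree $1$ and $-1$. On the smooth stack $\cY=\cV\times_\cB\cU$ consider the bilinear function
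\[
W(E,\varphi,\omega)=\sum_{p\in D}\tr\bigl(\res_p(\varphi)\,\omega_p\bigr).
\]
Viewed as a section of $\cU^\vee$ over $\cV$, it cuts out the stack $\cH$ of all Higgs bundles over $\cB$. Viewed as a section $s$ of $\cV^\vee$ over $\cU$, it is the connecting map $\fg|_D\to\HH^1(\fg(-D))$. So $s$ cuts out the stack $\cE$ of pairs $(E,\omega)$ in which $\omega$ is a global endomorphism.

At a point of $\cE$, the derivative of $s$ is, up to sign, the map
\begin{equation}\label{eq:ds}
\mathbb H^1\bigl(\fg\xrightarrow{\ \ad\omega\ }\fg|_D\bigr)\longrightarrow\mathbb H^1\bigl(\fg\longrightarrow\fg|_D\bigr)=\HH^1(\fg(-D))
\end{equation}
induced by $\ad\omega$ on the first term and by the identity on the second. Its cokernel is $\mathbb H^2(\ad\omega\colon\fg\to\fg)$. This is Serre dual to the space of Higgs fields commuting with $\omega$. Hence $\Crit$ consists of the Higgs bundles $(E,\varphi)\in\cH$ equipped with an endomorphism $\omega$.

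For a representable map $S\to\cE$, put
\[
\sH(S)=\HH_W(\cV|_S)\otimes\BL^{\dim\cV},\qquad\text{where }\cV|_S=\cV\times_\cB S.
\]
Define $\Hss(S)$ in the same way from the open part of $\cV|_S$ where $(E,\varphi)$ is semistable, and $\Hun(S)$ from its closed complement. There is a long exact sequence $\Hun(S)\to\sH(S)\to\Hss(S)$. Theorem \ref{thm:dimred}, applied to $\varphi$ and then to $\omega$, gives
\begin{gather}
\sH(S)=\HBM(S)\otimes\BL^{\dim\cB},\label{eq:all}\\
\Hss(\cE)=\HBM(\M)\otimes\BL^v,\qquad\Hun(\cE)=\HBM(\cH\smallsetminus\M)\otimes\BL^v,\label{eq:total}\\
\Hss(\{\omega=0\})=\HH^*(\M),\label{eq:zero}
\end{gather}
where $v=\dim\cV-\rk\cU$. In particular, both groups in \eqref{eq:total} have weights $\geq0$.

\subsection{Balanced strata}
A \emph{Jordan type} is an unordered tuple $\bl=(\lambda^1,\dots,\lambda^k)$ of nonempty partitions, one for each eigenvalue. Call $(E,\omega)\in\cE$ \emph{balanced} if $\omega$ has the same Jordan type at all points of $C$ and all kernels $\ker(\omega-c)^j$ have degree $0$. Semistable Higgs bundles of degree $0$ form an abelian category, so every semistable critical point lies over a balanced pair.

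In the ordinary case, let $S_\bl\subset\cE$ be the locally closed substack of balanced pairs of type $\bl$. Let $\tilde S_\bl\to S_\bl$ be the finite \'etale cover on which the eigenvalues $c_1,\dots,c_k$ are labelled. Write $e$ for the nilpotent part of $\omega$. On the generalized eigenbundle of $c_a$, the \emph{blocks}
\[
\ker e^j\big/\bigl(\ker e^{j-1}+e(\ker e^{j+1})\bigr)
\]
are bundles of rank $m_j(\lambda^a)$ and degree $0$. The stack $\tilde S_\bl$ is open in the product of $\Conf_k$ with a component of the stack of principal bundles for the centralizer of $\omega$. It is therefore smooth and irreducible, and
\begin{equation}\label{eq:dimS}
\dim\tilde S_\bl=k+N\sum_a\langle\lambda^a,\lambda^a\rangle .
\end{equation}

In the graded case, let $S_k$ be the stack of balanced pairs for which $\omega\colon E^1\to E^0$ has rank $k<r$. Taking the kernel, cokernel and image of this map, we see that $S_k$ is open in a vector bundle stack over $\Bun_{r-k,-N}\times\Bun_{r-k,N}\times\Bun_{k,0}$. Riemann--Roch gives
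\begin{equation}\label{eq:dimSk}
\dim\cB-\dim S_k=Nk(2r-k-2).
\end{equation}

\begin{proposition}\label{prop:stratum}
Let $S$ be $\tilde S_\bl$ or $S_k$. Then $\Hss(S)$ is a free module of rank one, generated by the restriction of $[\cV|_S]$, over the cohomology of
\[
\Conf_k\times\prod_{a,j}\M_{m_j(\lambda^a)},\qquad\text{respectively}\qquad\T_{r-k}\times\Bun^{\mathrm{ss}}_{k,0}.
\]
\end{proposition}

\begin{proof}
Let $\cC\subset\cV|_S$ be the preimage of $\Crit$, and let $\cG$ be the $!$-pullback of $\Phi_W$ to $\cC$. Up to shift and twist, the class $[\cV|_S]$ is a morphism $\sigma\colon\BQ_\cC\to\cG$. Call a point of $\cC$ \emph{split} if it is isomorphic to its associated graded for the filtration by the $\ker e^j$. Here $e$ is given degree $-1$, while $\varphi$ and $\omega-e$ are given degree $0$. We claim that:
\begin{enumerate}
\item[(a)] the cohomology sheaves of $\cG$ are locally constant along the orbits of the $\Gm$-action which scales $e$;
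\item[(b)] on the stack of split points, $\cG$ is a shifted local system of rank one.
\end{enumerate}
Both claims are local.

\emph{Reduction to nilpotent $\omega$.} Let $\cU_0$ be the product of the stacks $\cU$ attached to the generalized eigenbundles. Decompose $\fg=\fg_0\oplus\fg_1$ into its block diagonal and off-diagonal parts. The operator $\ad\omega$ is invertible on $\fg_1$. So, in a local chart near $S$, the direct sum map $\cU_0\to\cU$ is a closed embedding with normal space $\HH^1(\fg_1(-D))$.

Extend the corresponding decomposition of $\cV|_{\cU_0}$ to a neighbourhood, and write $s=(s_0,s_1)$. The section $s_1$ vanishes on $\cU_0$, and by \eqref{eq:ds} its components $x_i$ are coordinates normal to $\cU_0$. Write $s_0=s_0|_{x=0}+\sum x_ir_i$. A linear change of the fibre coordinates of $\cV$ then puts $W$ in the form $W_0+\sum x_iy_i$, where $W_0$ is the sum of the functions attached to the eigenbundles. The quadratic summand only shifts the vanishing cycles. By the residue theorem, $W_0$ does not change when a scalar is added to $\omega$ on one eigenbundle. So it suffices to prove (a) and (b) for a product of charts, over the locus where $\omega$ is nilpotent. We write the argument for one factor; it is the same for a product.

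\emph{The nilpotent case.} Claim (a) holds because $W$ is homogeneous in $\omega$. For (b), write $\cY=[Y/\GL_M]$, where the smooth variety $Y$ also records a basis of $\HH^0(E(l))$, for $l\gg0$. In the graded case we use graded bases and the corresponding group. Lift a split point to $Y$ by a homogeneous basis. Let $t\in\Gm$ act by $t^j$ on the basis vectors belonging to $\ker e^j/\ker e^{j-1}$, and at the same time multiply $\omega$ by $t$. This action fixes our point, and $W$ has weight one.

Let $Y^0$ be a small neighbourhood of the point in the fixed locus. Its repelling set $Y^-$ consists of filtered objects with an adapted basis and with associated graded in $Y^0$, such that $\varphi$ preserves the filtration and $\omega$ lowers it. At a critical point of $Y^-$, the maps induced by $\omega$ between consecutive graded pieces are injective on all fibres. So the filtration is the kernel filtration, and the point lies over $\cC$. Conversely, a nearby point over $\cC$ lies in $Y^-$ as soon as its basis is adapted to the kernel filtration.

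Thus, locally, $Y^-\cap\Crit$ is a fibre of the equivariant map from the preimage of $\cC$ to a flag variety of $\BC^M$, given by the kernel filtration. By equivariance, the $!$-restriction of $\Phi_W$ to $Y^-$ is a shift of the restriction of $\cG$. Now (b) follows from Lemma \ref{lem:hyp}.

\emph{Conclusion.} By Theorem \ref{thm:dimred} and the contraction lemma for the scaling of $\varphi$, the morphism $\sigma$ is an isomorphism at all points with $\varphi=0$. Scaling $\varphi$ joins any split point to such a point, through split points. So (b) shows that $\sigma$ is an isomorphism at every split point.

All the filtrations involved have subquotients of degree $0$. Hence a point is semistable exactly when its associated graded is. Present the semistable locus $\cC^{\mathrm{ss}}$ as $[R'/P]$, where $R'$ records a frame at one point of $C$ adapted to the filtration, and $P$ is parabolic. Replacing $P$ by its Levi subgroup does not change cohomology. The Rees construction contracts $R'$ onto split points, and its orbits lie over those in (a). By the contraction lemma, $\sigma$ induces an isomorphism $\HH^*(\cC^{\mathrm{ss}})\to\Hss(S)$, up to shift and twist.

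Finally, a split point consists of the eigenvalues and, for each of them, a Higgs bundle $\ker e$ filtered by the images of the $\ker e^j/\ker e^{j-1}$. The subquotients are the blocks. A second Rees construction shows that $\cC^{\mathrm{ss}}$ has the cohomology of the stated product.
\end{proof}

\subsection{Polarizations}
A flag of subbundles $E_\bullet$ is \emph{compatible} with $\omega$ if there are scalars $c_j$ with $(\omega-c_j)E_j\subset E_{j-1}$. Let $\fp\subset\fg$ be the stabilizer of the flag and $\fn$ its nilradical. Let $o(\omega)$ be the dimension of the conjugacy class of $\omega$ at the generic point of $C$. For a compatible flag, $\fp$ is isotropic for the form $\tr(\omega[-,-])$, so $o(\omega)\leq2\rk\fn$. If equality holds, the flag is called a \emph{polarization} of $\omega$. Then $\fp$ is generically maximal isotropic. So it contains the centralizer of $\omega$, and $\ad\omega\colon\fp\to\fn$ is generically surjective. In particular, every Higgs field commuting with $\omega$ preserves every polarization.

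Polarizations exist. If $\prod_{j=1}^m(x-c_j)$ is the minimal polynomial of $\omega$, one is given by the \emph{kernel flag} $E_j=\ker\prod_{i\leq j}(\omega-c_i)$.

Fix the ranks and degrees $\tau$ of a flag of nonnegative degree. Let $\cU_\tau$ be the smooth stack of $(E,\omega)\in\cU$, together with a flag of subbundles of type $\tau$ and $c\in\BA^m$, such that $(\omega-c_j)E_j\subset E_{j-1}$ along $D$. In the graded case we set $c=0$. Let $\cV_\tau\subset\cV|_{\cU_\tau}$ be the subbundle of those $\varphi$ which preserve the flag. The residue theorem shows that $W$ vanishes on $\cV_\tau$. If $\omega$ is global, the flag is compatible with it, by \eqref{eq:D}. Let $S_\tau\subset\cU_\tau$ be the locus where $\omega$ is global and the flag is a polarization.

\begin{lemma}\label{lem:transverse}
For each fixed $c$, the section of $(\cV/\cV_\tau)^\vee$ induced by $s$ is transverse to the zero section along $S_\tau$.
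\end{lemma}

\begin{proof}
This bundle has fibre $\HH^1(\fn(-D))$. As in \eqref{eq:ds}, the cokernel of the derivative is $\mathbb H^2(\ad\omega\colon\fp\to\fn)$. It vanishes because the cokernel of $\ad\omega$ is torsion.
\end{proof}

\emph{In the rest of this section we are either in the graded case, or in the ordinary case with $n\leq3$.} The polarizations of a non-scalar $\omega$ are then as follows. If $n\leq 3$ and $\omega$ is generically regular, they are the invariant complete flags. Otherwise they are the two-step flags given by the kernel and by the saturated image of $\omega-c$. Here $c=0$ in the graded case, and for $n=3$ it is the eigenvalue for which $\omega-c$ has rank one. In the graded case no longer flag occurs, since a nilpotent $\omega$ with a polarization of length $m$ has a dense orbit in $\fn$, so that $\omega^{m-1}\neq0$.

\begin{lemma}\label{lem:taut}
The group $\HH^*(S_\tau)^\low$ consists of tautological classes of the $E_j$. In particular, $S_\tau$ is connected if it is nonempty.
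\end{lemma}

\begin{proof}
First impose $c=0$. We may drop the open condition $E\in\cB$. The Rees construction then identifies the cohomology with that of the stack of chains $E_m/E_{m-1}\to\dots\to E_1$ induced by $\omega$. For a chain of line bundles with nonzero maps, this stack is a product of a Picard stack and symmetric powers of $C$. In the other cases, apart from factors $\Bun$, there is at most one map, and it has maximal generic rank. After dualizing we may assume that it is injective. The stack of such maps is open in the stack of extensions of a coherent sheaf by a bundle, which is a vector bundle stack over $\Bun\times\Coh$. In each case the claim follows.

In general, stratify $\BA^m$ by the coincidences among the $c_j$. Over each stratum, $S_\tau$ is open in the product of a configuration space and stacks of the kind just treated. The map $S_\tau\to\BA^m$ is smooth by Lemma \ref{lem:transverse}. So $\HH^*(S_\tau)^\low$ is spanned by tautological multiples of the classes of preimages of linear subspaces of $\BA^m$. For a proper subspace this class is zero.
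\end{proof}

\subsection{Extension of classes}\label{sec:extension}
The \emph{height} $\delta(E,\omega)$ is the largest degree of a polarization. It is nonnegative. Indeed, in the two-step case, the degrees of the kernel and of the saturated image of $\omega-c$ have nonnegative sum. Moreover, height $0$ then means that the image is a subbundle of degree $0$. In the regular case, the kernel flag of each generalized eigenbundle has subquotients of weakly decreasing degree. Shuffling these flags gives an invariant complete flag with the same property. Here height $0$ forces all its subquotients to have degree $0$.

Let $\overline\cU_\tau$ be the closure of $\cU_\tau$ in the stack of $(E,\omega,c)\in\cU\times\BA^m$ with a flag of subsheaves of type $\tau$. It is proper over $\cU$, because Quot schemes are proper and the $c_j$ are eigenvalues. Let $\overline\cV_\tau$ be the closure of $\cV_\tau$ in $\cV|_{\overline\cU_\tau}$.

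\begin{lemma}\label{lem:limit}
Consider a point of $\overline\cU_\tau$ over $(E,\omega)\in\cE$. Then $o(\omega)\leq2\rk\fn$. If equality holds, then $\delta(E,\omega)\geq\deg\tau$, with strict inequality if the point is not in $\cU_\tau$.
\end{lemma}

\begin{proof}
The conditions $(\omega-c_j)E_j\subset E_{j-1}$ pass to the limit at each point of $D$ where the flag is saturated. By \eqref{eq:D}, the saturation of the flag is compatible with $\omega$. Its degree is at least $\deg\tau$, with equality only if the flag was already saturated.
\end{proof}

Order the level sets of $(o,\delta)$ in $\cE$ by increasing $o$, and for fixed $o$ by decreasing $\delta$. By Lemma \ref{lem:limit}, their initial unions are closed. Let $\cE'\subset\cE''$ be two consecutive such unions, and let $S=\cE''\smallsetminus\cE'$ have invariants $(o,\delta)$ with $o>0$.

\begin{proposition}\label{prop:extend}
\begin{enumerate}
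\item[(i)] Let $\tau$ satisfy $2\rk\fn=o$ and $\deg\tau=\delta$, and let $\xi$ be a tautological class of the $E_j$. Then $\xi\cap[\overline\cV_\tau]$ pushes forward to a class in $\sH(\cE'')^\low$. Its restriction to $\sH(S)$ is a nonzero multiple of the pushforward of $\xi\cap[S_\tau]$.
\item[(ii)] If $\delta>0$, then $\Hun(\cE'')^\low\to\Hun(S)^\low$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:limit}, the image of $\overline\cU_\tau$ meets $\cE$ inside $\cE''$, and the image of $\overline\cU_\tau\smallsetminus\cU_\tau$ meets $\cE$ inside $\cE'$. Remove the latter image and $\cE'$ from $\cU$. Over the remaining open substack, $\cU_\tau$ is proper and its locus of global endomorphisms is $S_\tau$. Part (i) now follows from Lemmas \ref{lem:classes}, \ref{lem:transverse} and \ref{lem:taut}.

The map $\coprod_\tau S_\tau\to S$ is proper and surjective. By \eqref{eq:all} and Lemma \ref{lem:taut}, the restrictions in (i) therefore span $\sH(S)^\low$. Suppose that $\delta>0$. Then each flag of type $\tau$ has a member of positive degree. So $\overline\cV_\tau$ maps to the unstable locus, and the classes in (i) come from $\Hun(\cE'')$. For the same reason all critical points over $S$ are unstable, so $\Hun(S)=\sH(S)$.
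\end{proof}

\section{Purity in rank at most five}

\subsection{An upper bound for the weights}
Let $R$ be Simpson's scheme of semistable Higgs bundles of rank $n$ and degree $0$ with a frame at a fixed point of $C$ \cite{Sim}. Then $\M_n=[R/\GL_n]$. The scheme $R$ has a good quotient $M$, which is proper over the Hitchin base.

\begin{lemma}\label{lem:upper}
For all $n$ and $i$, the weights of $\HH^i(\M_n)$ are at most $i$.
\end{lemma}

\begin{proof}
Let $X$ be the GIT quotient of $R\times\Hom(\BC^w,\BC^n)$, relative to $M$, for the character $\det^{\pm1}$ which makes it nonempty. It is projective over $M$. One-parameter subgroups with a limit in $R$ correspond to filtrations by Higgs subbundles of degree $0$. By King's criterion \cite{King}, a point is thus semistable exactly when no proper Higgs subbundle of degree $0$ contains the $w$ given vectors. An automorphism $\gamma$ of such a point is trivial, as one sees from $\ker(\gamma-1)$. So $X$ is open in a vector bundle over $\M_n$.

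The scheme $X$ contains the locus where the vectors span $\BC^n$. For $w\gg i$ this locus has the same $\HH^i$ as $\M_n$, so $\HH^i(\M_n)$ injects into $\HH^i(X)$. Finally, $X$ is proper over the Hitchin base, which is contracted to a point by the scaling of $\varphi$. So $X$ has the cohomology of its central fibre, which is proper.
\end{proof}

\subsection{Ranks at most three}
For $n=2$, the following is due to \cite{DWWW}.

\begin{proposition}\label{prop:three}
For $n\leq3$, every class in $\HH^*(\M_n)$ is tautological.
\end{proposition}

\begin{proof}
We argue by induction on $n$. Let $\cE_0\subset\cE$ be the locus of scalar endomorphisms. By Proposition \ref{prop:stratum}, the map $\sH(\cE_0)\to\Hss(\cE_0)$ is the pullback $\HH^*(\cB)\to\HH^*(\M_n)$, tensored with $\BL^{-1}$. If $\Hun(\cE_0)$ has weights $\geq0$, then this map is surjective on low parts, and Lemma \ref{lem:upper} finishes the proof. By \eqref{eq:total} and Lemma \ref{lem:ext}, it is thus enough to show that $\Hun(\cE'')^\low\to\Hun(S)^\low$ is surjective for every level set $S$ with $o>0$.

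For positive height this is Proposition \ref{prop:extend}(ii). Let the height be $0$. If $\omega$ is generically regular, or if $\omega-c$ is nilpotent of rank one, then $E$ is an iterated extension of line bundles of degree $0$. It is then semistable for every $\varphi$, so such pairs contribute nothing to $\Hun(S)$.

There remains the case where $n=3$ and $E=F\oplus L$ is a sum of two eigenbundles of degree $0$, of ranks $2$ and $1$. These pairs form a balanced stratum $S'$, open in its level set $S$, and $\Hun(S)=\Hun(S')$. By Proposition \ref{prop:stratum}, the map $\sH(S')\to\Hss(S')$ is a twist of the pullback
\[
\HH^*(S')\longrightarrow\HH^*(\Conf_2\times\M_2\times\M_1).
\]
By induction it is surjective, so $\Hun(S')$ is its kernel. Any element of $\Hun(S')^\low$ is therefore of the form $\xi\cap[S']$, where $\xi$ is a tautological class of $F$ and $L$ which vanishes on $\M_2\times\M_1$.

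Let $\tau$ be the type of the flag $F\subset E$, and consider $\xi\cap[\overline\cV_\tau]$. At a semistable critical point of $\overline\cV_\tau$, the flag is saturated, and both $E_1$ and $E/E_1$ are semistable Higgs bundles. So $\xi$ vanishes on the stack of these points, and the class restricts to zero in $\Hss(\cE'')$. It therefore comes from $\Hun(\cE'')^\low$. By Proposition \ref{prop:extend}(i), it restricts on $S'$ to a nonzero multiple of $\xi\cap[S']$.
\end{proof}

\subsection{Ranks at most five}
We can now prove the first half of Theorem \ref{A}.

\begin{theorem}\label{thm:pure}
For $n\leq5$, the group $\HH^i(\M_n)$ is pure of weight $i$ for all $i$.
\end{theorem}

\begin{proof}
We argue by induction on $n$. By Lemma \ref{lem:upper}, it is enough to show that $\Hss(\cE_0)=\HH^*(\M_n)\otimes\BL^{-1}$ has weights $\geq0$, where $\cE_0$ is the locus of scalars. Filter $\cE$ by closed substacks according to the generic Jordan type of $\omega$, starting with $\cE_0$ and adding one type at a time. The type $\bl$ contributes $\Hss(S_\bl)$. By \eqref{eq:total} and Lemma \ref{lem:ext}, it is enough to extend each class of $\Hss(S_\bl)^\low$ to the step $\cE''$ at which $\bl$ is added, for each non-scalar $\bl$.

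Let $\tau$ be the type of a kernel flag on $\tilde S_\bl$, and let $r_1,\dots,r_m$ be the ranks of its subquotients. In the definition of $\cU_\tau$ and $\cV_\tau$, restrict $c$ to the $k$-dimensional linear subspace on which the scalars belonging to the same eigenvalue agree. The semistable locus $\cV_\tau^{\mathrm{ss}}$ is proper over the semistable locus of $\cY$, because an invariant subsheaf of degree $0$ in a semistable object is saturated.

The matrices compatible with a fixed flag, with $c$ in this subspace, form a vector space whose general element has type $\bl$. So the critical points in the image of $\cV_\tau^{\mathrm{ss}}$ lie over $\cE''$. If such a point has type $\bl$, its $k$ scalars are distinct and the flag is a polarization. On each generalized eigenbundle $\omega$ then has the generic type allowed by the flag, and comparing ranks shows that the flag is the kernel flag. Thus the preimage of $S_\bl$ in $\cU_\tau$ is $\tilde S_\bl$.

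The critical points in $\cV_\tau^{\mathrm{ss}}$ map to $\prod_j\M_{r_j}$ by taking subquotients. For $\xi\in\HH^*(\prod_j\M_{r_j})$, the class $\xi\cap[\cV_\tau^{\mathrm{ss}}]$ therefore pushes forward to $\Hss(\cE'')^\low$. By Lemmas \ref{lem:classes} and \ref{lem:transverse}, its restriction to $S_\bl$ is a nonzero multiple of the pushforward of $\xi\cap[\cV|_{\tilde S_\bl}]$. Pushforward along the finite \'etale cover $\tilde S_\bl\to S_\bl$ is surjective. By Proposition \ref{prop:stratum} and the induction hypothesis, it only remains to see that every class in
\[
\bigotimes_{a,j}\HH^*(\M_{m_j(\lambda^a)})
\]
is the pullback of some $\xi$.

If all $m_j(\lambda^a)$ are at most $3$, this follows from Proposition \ref{prop:three}. Indeed, the Chern character of each block is a linear combination of the Chern characters of the subquotients of the kernel flag. For $n\leq5$ the only other non-scalar type is $\bl=((1^4),(1))$. There the blocks are the subquotients themselves.
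\end{proof}

\section{Failure of purity in rank at least six}

\subsection{A class on $\T_2$}
We now work in the graded case.

\begin{lemma}\label{lem:T2}
The Hodge type $(N+3g,N)$ occurs in $\HH^{2N+3g}(\T_2)$.
\end{lemma}

\begin{proof}
On $\T_2$ the field $\varphi$ is nonzero, since $\deg E^0>0$. Let $Z\subset\T_2$ be the reduced closed substack on which $\varphi$ has generic rank one. At a point of $Z$, the kernel $B^0\subset E^0$ has degree $\leq0$, so the image $L$ has degree $\geq N$. If $L'$ is the saturation of $L$ in $E^1\otimes K$, then $E^0\oplus(L'\otimes K^{-1})$ is invariant, so $\deg L'\leq N$. Hence $L=L'$ has degree $N$, and both $B^0$ and $B^1=E^1/(L\otimes K^{-1})$ are line bundles of degree $0$. Conversely, any object of this shape is an iterated extension of semistable Higgs bundles of degree $0$.

So $Z$ is a vector bundle over the product of three Picard stacks, which parametrize $B^0$, $L$ and $B^1$. Its fibre is $\Ext^1(L,B^0)\oplus\Ext^1(B^1,L\otimes K^{-1})$, of dimension $4N$. Thus $Z$ is smooth of dimension $7N$.

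An endomorphism $\omega$ of degree $-1$ satisfies $\varphi\omega=\omega\varphi=0$. It vanishes away from $Z$, and on $Z$ it is a map $B^1\to B^0$. So, away from the locus in $Z$ where $B^0\cong B^1$, the stack $\T_2$ is cut out transversally in $\cV$. It is smooth there, of dimension $v=8N$. Let $Z'\subset Z$ be the locus $B^0\not\cong B^1$. Where both extension classes vanish, the normal space of $Z'$ is the $N$-dimensional space $\Hom(B^0,B^1\otimes K)$. The automorphisms of $B^1$ act on it with weight one. By the Atiyah--Bott lemma \cite[Prop.~13.4]{AB}, its Euler class is not a zero divisor, so the Gysin map of $Z'$ is injective.

Let $z\in\HH^{3g}(Z)$ be the class of a nonzero holomorphic top form on the product of the three Picard varieties. Its restriction to $Z'$ is nonzero. Hence $z\cap[Z]$ is a nonzero class in $\HBM(\T_2)\otimes\BL^{8N}$, of degree $2N+3g$ and type $(N+3g,N)$. By \eqref{eq:total}, \eqref{eq:zero}, \eqref{eq:dimSk} and Proposition \ref{prop:stratum}, there is an exact sequence
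\[
\HH^*(\T_2)\longrightarrow\HBM(\T_2)\otimes\BL^{8N}\longrightarrow\HH^*(\T_1\times\Bun_{1,0})\otimes\BL^N.
\]
By Lemma \ref{lem:type} with $s=2$, the type $(N+3g,N)$ does not occur in the last term. So it occurs in the first.
\end{proof}

\subsection{Impurity of $\T_3$}

\begin{proposition}\label{prop:T3}
Let $i=8N+4g$. Then $W_i\HH^{i+1}(\T_3)\neq0$.
\end{proposition}

\begin{proof}
Throughout the proof we replace each group $\sH$, $\Hss$, $\Hun$ by its part of Hodge type $(4N+4g,4N)$. This type has weight $i$. By \eqref{eq:dimSk}, the twists attached to $S_1$ and $S_2$ are $\BL^{3N}$ and $\BL^{4N}$.

The type $(g,0)$ occurs in $\HH^g(\Bun_{1,0})$. So Lemma \ref{lem:T2} and Proposition \ref{prop:stratum} give
\begin{equation}\label{eq:nonzero}
\Hss^i(S_1)\neq0.
\end{equation}
On the other hand, $\HH^*(S_k)^\low$ is a quotient of the cohomology of a product of three stacks $\Bun$. By Lemma \ref{lem:type}, neither $(N+4g,N)$ nor $(4g,0)$ occurs there, because $4g>3g+N$. So \eqref{eq:all} gives
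\begin{equation}\label{eq:vanish}
\sH^i(S_1)=\sH^i(S_2)=0.
\end{equation}
Likewise $(4g,0)$ does not occur in $\HH^*(\T_1\times\Bun_{2,0}^{\mathrm{ss}})$, so $\Hss(S_2)=0$. It follows that $\Hun^i(S_2)=0$.

Let $\cE_1\subset\cE$ be the locus where $\omega$ has rank at most one. It is a step of the filtration of Section \ref{sec:extension}. Each later level set either equals $S_2$ or has positive height. By Proposition \ref{prop:extend}(ii) and Lemma \ref{lem:ext}, the group $\Hun^{i+1}(\cE_1)$ injects into $\Hun^{i+1}(\cE)$. The latter vanishes by \eqref{eq:total}. Hence $\sH^i(\cE_1)\to\Hss^i(\cE_1)$ is surjective.

The composition of this surjection with the restriction $\Hss^i(\cE_1)\to\Hss^i(S_1)$ factors through $\sH^i(S_1)$. By \eqref{eq:vanish}, the restriction is therefore zero. Semistable critical points over $\cE_1\smallsetminus S_1$ have $\omega=0$. So the connecting map embeds $\Hss^i(S_1)$ into $\Hss^{i+1}(\{\omega=0\})$. We conclude by \eqref{eq:zero} and \eqref{eq:nonzero}.
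\end{proof}

\subsection{Impurity of $\M_n$}
Torus localization now gives the second half of Theorem \ref{A}.

\begin{theorem}\label{thm:impure}
For $n\geq6$, there is an $i$ with $W_{i-1}\HH^i(\M_n)\neq0$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:upper}, $\HH^*_{\GL_n}(R)$ is then pure. Let $A\subset\GL_n$ be the diagonal torus, and let $\Gm$ act on $R$ by scaling $\varphi$. The Leray spectral sequences show that $\HH^*_A(R)$ and $\HH^*_{A\times\Gm}(R)$ are pure.

Let $\gamma\colon\Gm\to A$ have the weights $0$, $1$ and $3$, with multiplicities $3$, $3$ and $n-6$. Let $\Gamma\subset A\times\Gm$ be the image of $t\mapsto(\gamma(t),t^{-1})$. By the localization theorem, the restriction map
\[
\HH^*_{A\times\Gm}(R)\longrightarrow\HH^*_{A\times\Gm}(R^\Gamma)=\HH^*_A(R^\Gamma)\otimes\HH^*(\mathrm B\Gamma)
\]
becomes an isomorphism after inverting the Chern classes of the characters which are nontrivial on $\Gamma$. These classes have type $(1,1)$ and are not zero divisors on the target. So, in each degree, multiplication by a suitable product of them embeds the target into the image of the restriction map. Hence $\HH^*_A(R^\Gamma)$ is pure. So is its subspace $\HH^*_G(R^\Gamma)$, where $G\subset\GL_n$ is the centralizer of $\gamma$.

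The stack $[R^\Gamma/G]$ parametrizes semistable Higgs bundles with a grading $E=E^0\oplus E^1\oplus E^3$, of ranks $3$, $3$ and $n-6$, for which $\varphi$ has degree $1$. Its open and closed substack with degrees $(N,-N,0)$ is $\T_3\times\Bun^{\mathrm{ss}}_{n-6,0}$. This contradicts Proposition \ref{prop:T3}.
\end{proof}

\section{Applications}

\subsection{A formula of Hua type}\label{sec:hua}
We use the cohomological integrality and $\chi$-independence theorems of Kinjo--Koseki \cite[Sec.~5]{KK}. Together they give
\begin{equation}\label{eq:KK}
\sum_{n\geq0}\BL^{Nn^2}\bigl[\HBM(\M_n)\bigr]T^n=\Exp\Biggl(\sum_{n\geq1}\BL^{Nn^2}\bigl[\HBM(\M_{n,1})\bigr]T^n\Biggr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
The group $\HH^*(\M_n)$ is finitely generated over $\HH^*(\mathrm B\!\GL_n)$, so its class in the completed Grothendieck ring is defined. Let $h$ be the left-hand side of \eqref{eq:hua}.

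In the ordinary case we have $v=2Nn^2$ and $\dim\cB=Nn^2$. By \eqref{eq:total}, the coefficient of $T^n$ on the left of \eqref{eq:KK} is $\BL^{-Nn^2}\sum_\bl[\Hss(S_\bl)]$. By Proposition \ref{prop:stratum} and \eqref{eq:dimS},
\[
\Hss(\tilde S_\bl)\otimes\BL^{-Nn^2}\cong\HBM(\Conf_k)\otimes\bigotimes_{a=1}^k\Bigl(\BL^{-N\langle\lambda^a,\lambda^a\rangle}\otimes\bigotimes_j\HH^*(\M_{m_j(\lambda^a)})\Bigr).
\]
This isomorphism is equivariant for permutations of equal partitions, since the generator is a fundamental class. The invariants give $\Hss(S_\bl)$. Summing over all $\bl$ and using the generating series for configuration spaces \cite{Get}, we find that the left-hand side of \eqref{eq:KK} equals
\[
\Exp\bigl([\HBM(\BA^1)]\Log h\bigr)=\Exp(\BL^{-1}\Log h).
\]
The stack $\M_{n,1}$ is smooth of dimension $2Nn^2+1$. So the right-hand side of \eqref{eq:KK} equals $\Exp\bigl(\BL^{-1}\sum_n\BL^{-Nn^2}[\HH^*(\M_{n,1})]T^n\bigr)$. Comparing the arguments of $\Exp$ gives \eqref{eq:hua}.
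\end{proof}

\subsection{Poincar\'e series}\label{sec:betti}

\begin{proof}[Proof of Corollary \ref{C}]
In the coefficient of $T^n$ in \eqref{eq:hua}, the class $[\HH^*(\M_n)]$ occurs only for $\lambda=(1^n)$. So the identity determines these classes recursively. For $n\leq5$ there is no cancellation between cohomological degrees, by Theorem \ref{thm:pure}. Hence the class determines the Hodge numbers in each degree.

Put $x=t^{-2N}$. The coefficients of $T^2$ and $T^3$ give
\begin{align*}
x^4P_2+x^2P_1&=x^4Q_2+x^2P_1^{(2)},\\
x^9P_3+x^5P_1^2+x^3P_1&=x^9Q_3+x^5P_1Q_2+x^3P_1^{(3)},
\end{align*}
which are the stated formulas.
\end{proof}

\end{document}
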